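\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}

\newcommand{\C}{{\mathord{\mathbb C}}}
\newcommand{\Z}{{\mathord{\mathbb Z}}}
\newcommand{\cB}{{\mathord{\mathcal B}}}
\newcommand{\cE}{{\mathord{\mathcal E}}}
\newcommand{\cI}{{\mathord{\mathcal I}}}
\newcommand{\cJ}{{\mathord{\mathcal J}}}
\newcommand{\cL}{{\mathord{\mathcal L}}}
\newcommand{\fn}{{\mathord{\mathfrak n}}}
\newcommand{\fm}{{\mathord{\mathfrak m}}}

\begin{document}
\title{Proof of the Optimality of the Single Vortex for Rotating Bosons
in the Lowest Landau Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The single vortex is a strict local minimizer of the Gross--Pitaevskii
energy in the lowest Landau level when the rotation parameter satisfies
$5/32<\mu<1/2$, and it was known to be a global minimizer for $\mu$ near
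$1/2$. We prove that it is the unique global minimizer for all
$1/5<\mu<1/2$, and that global minimality is lost strictly before local
minimality is. We also prove the corresponding exact statement for $N$
bosons. The state $\prod_i(z_i-Z)$, where $Z$ is the center of mass, is the
unique ground state whenever $(N+109)/(5N+144)<\mu<1/2$. As $N\to\infty$,
the interval on which it is a ground state converges to the
Gross--Pitaevskii interval.
\end{abstract}

\section{Introduction}\label{intro}

Weakly interacting bosons in a rotating harmonic trap are described by
symmetric holomorphic functions of $z_1,\ldots,z_N\in\C$. In suitable units
the Hamiltonian is
\begin{equation}\label{eq:ham}
H_{N,\mu}=\frac2N\,I+\mu L,
\end{equation}
where $I$ is the contact interaction and $L$ is the total angular momentum.
The number $\mu>0$ decreases as the rotation gets faster. The lowest
eigenvalue of $I$, as a function of the angular momentum, is called the
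{\bf yrast line}. For background see \cite{LeSe,LSY}.

Wilkin, Gunn and Smith \cite{WGS} proposed in 1998 that a single vortex is
described by
\begin{equation}\label{eq:vortex}
\Psi_N=\prod_{i=1}^N(z_i-Z),\qquad Z=\frac1N\sum_{i=1}^Nz_i .
\end{equation}
The yrast line for $L\leq N$ was then found numerically by Bertsch and
Papenbrock \cite{BP} and established in \cite{SW,HV}. In particular,
$\Psi_N$ has the lowest energy among the states with $L=N$. To know whether
it is the ground state of (\ref{eq:ham}) one has to compare it with all
states of angular momentum $L>N$, and there the yrast line is not known.
Numerical and perturbative calculations \cite{BR,KMP} predict that the
single vortex is the ground state on an interval of values of $\mu$ whose
length does not shrink as $N\to\infty$. We know of no earlier proof of this.

The same question has been studied for the Gross--Pitaevskii functional
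\cite{ABN}, which is the energy per particle of a product state. The single
vortex is then the function $f(z)=z$. G\'erard, Germain and Thomann
\cite{GGT} showed that it is a strict local minimizer for $5/32<\mu<1/2$,
which leaves the question whether it is a global minimizer in that range.
Schwinte \cite{Sc} proved that the constant function is the unique global
minimizer for $\mu>1/2$, and that $f(z)=z$ is a global minimizer when
$\mu<1/2$ is close enough to $1/2$.

Here we show that the range of global minimality is $[\mu_c,1/2]$ with
\[
\frac5{32}<\mu_c\leq\frac15
\]
(Theorem~\ref{thm:gp}). The local and the global ranges are therefore
different, although the second contains most of the first. For $N$ bosons we
prove that $\Psi_N$ is the unique ground state on an explicit interval, which
is non-empty for $N\geq25$ and increases to $(1/5,1/2)$
(Theorem~\ref{thm:main}). Finally, the exact interval on which $\Psi_N$ is a
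ground state converges to $[\mu_c,1/2]$ (Theorem~\ref{thm:limit}). We do not
compute the exact value of $\mu_c$, and we do not identify the minimizers
for $\mu<\mu_c$.

The proof bounds the contact interaction from below by an interaction of
positive type, as in the linear programming method for point configurations
(see \cite{CK}). The right choice is dictated by the fact that the vortex is
orthogonal to all its magnetic translates of length one. For finite $N$,
normal ordering produces one-body errors. They disappear to leading order if,
for each angular Fourier mode, one makes the correct choice between the two
positive operators $S^*S$ and $SS^*$. The inequality for the functional is
then obtained by letting $N\to\infty$. Normal ordering for finitely many
bosons, followed by a limit, is also the technique used by Lieb and Solovej
\cite{LS} for the opposite problem of finding the most concentrated
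holomorphic functions.

\section{The Lowest Landau Level}\label{sec:lll}

Let $\cB$ be the Hilbert space of entire functions with norm
\[
\|f\|^2=\frac1\pi\int_\C|f(z)|^2e^{-|z|^2}\,{\rm d}^2z .
\]
The functions $\varphi_n=z^n/\sqrt{n!}$, $n\geq0$, form an orthonormal
basis. The adjoint of $a=\partial/\partial z$ is multiplication by $z$, and
the angular momentum $\fn=a^*a$ satisfies $\fn\varphi_n=n\varphi_n$. For a
unit vector $f\in\cB$ put
\[
\cI(f)=\frac2\pi\int_\C|f(z)|^4e^{-2|z|^2}\,{\rm d}^2z,\qquad
\cL(f)=\langle f|\fn|f\rangle,\qquad \cE_\mu(f)=\cI(f)+\mu\cL(f).
\]
We only consider $f$ with $\cL(f)<\infty$. The normalization of $\mu$ is that
of \cite{GGT,Sc}. If $f^2=\sum_j\beta_jz^j$, then
\begin{equation}\label{eq:coeff}
\cI(f)=\sum_j2^{-j}j!\,|\beta_j|^2 .
\end{equation}
Thus $\cE_\mu(\varphi_0)=1$ and $\cE_\mu(\varphi_1)=\frac12+\mu$. Define
\begin{equation}\label{eq:muc}
\mu_c=\sup\left\{\frac{\frac12-\cI(f)}{\cL(f)-1}\ :\ \|f\|=1,\
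1<\cL(f)<\infty\right\}.
\end{equation}

\begin{thm}[{\bf Minimality of the Single Vortex}]\label{thm:gp}
We have
\begin{equation}\label{eq:bounds}
\frac5{32}<\frac{3323}{21250}\leq\mu_c\leq\frac15 .
\end{equation}
If $\mu_c\leq\mu\leq\frac12$, then every unit vector $f=\sum_nf_n\varphi_n$
satisfies
\begin{equation}\label{eq:stab}
\cE_\mu(f)\geq\cE_\mu(\varphi_1)+\frac19
\min\left\{\mu-\mu_c,\ \frac12-\mu\right\}\sum_n|n-1|\,|f_n|^2 .
\end{equation}
In particular, for $\mu_c<\mu<\frac12$ the only minimizer is $\varphi_1$, up
to a phase. For $\mu$ outside $[\mu_c,\frac12]$ the function $\varphi_1$ is
not a minimizer.
\end{thm}

The proof is given in Section~\ref{sec:limit}.

\section{The Two-Body Operators}\label{sec:two}

On $\cB\otimes\cB$ we use the variables $s=(z_1+z_2)/\sqrt2$ and
$r=(z_1-z_2)/\sqrt2$. This change of variables is unitary. The
{\bf relative angular momentum} is
\[
\fm=r\frac{\partial}{\partial r}=\tfrac12(a_1-a_2)^*(a_1-a_2).
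\]
Symmetric functions are even in $r$, so on them $\fm$ takes only even values.
The contact interaction is the projection $P$ onto the kernel of $\fm$, which
acts by setting $r=0$. Hence $P(f\otimes f)=f(s/\sqrt2)^2$ and
\begin{equation}\label{eq:PI}
\langle f\otimes f|P|f\otimes f\rangle=\cI(f).
\end{equation}

For $\xi\in\C$ let $X(\xi)=e^{\xi a^*}e^{-\bar\xi a}$ be the normal ordered
magnetic translation, that is,
\[
(X(\xi)f)(z)=e^{\xi z}f(z-\bar\xi).
\]
The operator $e^{-|\xi|^2/2}X(\xi)$ is unitary, and $X(\xi)^*=X(-\xi)$. We
denote the Laguerre polynomials by
\[
\Lambda_m(x)=\sum_{j=0}^m\binom mj\frac{(-x)^j}{j!}.
\]
The following formulas are standard in the theory of the quantum Hall effect
(see, e.g., \cite{GMP}).

\begin{lm}\label{lm:average}
For $x\geq0$ and $\xi=\sqrt x\,e^{i\theta}$ we have
\[
\int_0^{2\pi}X(\xi)\,\frac{{\rm d}\theta}{2\pi}=\Lambda_\fn(x),\qquad
\int_0^{2\pi}X(\xi)\otimes X(\xi)^*\,\frac{{\rm d}\theta}{2\pi}
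=\Lambda_\fm(2x).
\]
In particular, $|\Lambda_m(x)|\leq e^{x/2}$ for all $m$.
\end{lm}

\begin{proof}
The first average is $\sum_j(-x)^j(j!)^{-2}a^{*j}a^j$, and
$a^{*j}a^j\varphi_n=j!\binom nj\varphi_n$. The second formula follows from
the first, because $X(\xi)\otimes X(-\xi)$ acts as $X(\sqrt2\,\xi)$ in the
variable $r$ and as the identity in the variable $s$. The bound follows from
$\|X(\xi)\|=e^{x/2}$.
\end{proof}

We shall compare $P=\delta_{\fm,0}$ with three other functions of $\fm$.

\begin{lm}\label{lm:scalar}
For every even integer $m\geq0$,
\begin{align}
\delta_{m,0}+\tfrac12m&=1+\tfrac12(m-2)_+,\label{eq:sA}\\
\delta_{m,0}+\tfrac15m&\geq\tfrac7{10}+\tfrac3{10}\Lambda_m(2),
\label{eq:sB}\\
\tfrac14+\tfrac34\delta_{m,0}&\geq2^{-m}.\label{eq:sC}
\end{align}
\end{lm}

\begin{proof}
Only (\ref{eq:sB}) needs an argument. For $m=0,2,4,6$ the values of
$\Lambda_m(2)$ are $1$, $-1$, $\frac13$, $\frac{37}{45}$. This gives equality
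for $m=0,2,4$ and strict inequality for $m=6$. For $m\geq8$ the left side is
at least $\frac85$, while the right side is at most $(7+3e)/10<\frac85$.
\end{proof}

\section{The Main Theorem for $N$ Bosons}\label{sec:main}

Let $N\geq2$. We work on the symmetric subspace of $\bigotimes^N\cB$, and
subscripts indicate the particles on which an operator acts. The operators in
(\ref{eq:ham}) are $I=\sum_{i<j}P_{ij}$ and $L=\sum_i\fn_i$. It is convenient
to subtract their values in the state $\Psi_N$ and to introduce
\[
U=\frac2N\,I-\frac{N-2}2,\qquad V=L-N,\qquad D=\sum_{i=1}^N|\fn_i-1| .
\]
Then $H_{N,\mu}$ differs from $U+\mu V$ by a constant. The operators $U$ and
$D$ commute with $V$, whose eigenspaces are finite dimensional spaces of
homogeneous polynomials. It is enough to prove the inequalities below on each
of these spaces.

Let $u_N(v)$ be the lowest eigenvalue of $U$ on the space where $V=v$. This is
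the yrast line, shifted and rescaled. The analog of (\ref{eq:muc}) is
\[
\mu_N=\sup_{v\geq1}\frac{-u_N(v)}v .
\]

\begin{thm}[{\bf Main Theorem: The Vortex is the Ground State}]
\label{thm:main}
The function $\Psi_N$ in (\ref{eq:vortex}) is a ground state of $H_{N,\mu}$
if and only if $\mu_N\leq\mu\leq\frac12$. For $\mu_N<\mu<\frac12$ it is the
only one, up to a constant factor. Moreover,
\begin{equation}\label{eq:muN}
\mu_N\leq\min\left\{\frac12,\ \frac{N+109}{5N+144}\right\}.
\end{equation}
\end{thm}

The theorem follows from three relations, one for each line of
Lemma~\ref{lm:scalar}. The first is the known decomposition that determines
the yrast line for $L\leq N$ (see \cite{HV}).

\begin{thm}[{\bf Operator Inequalities}]\label{thm:ops}
With $A=\sum_ia_i$ we have
\begin{align}
U+\tfrac12V&=\frac1{2N}A^*A+\frac1N\sum_{i<j}(\fm_{ij}-2)_+\ \geq\ 0,
\label{eq:A}\\
U+\tfrac15V&\geq-\frac3{5N}\,D,\label{eq:B}\\
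U+\tfrac5{16}V&\geq\frac1{48}\,D-\frac49 .\label{eq:C}
\end{align}
\end{thm}

\begin{proof}
The definition of $\fm$ gives
\begin{equation}\label{eq:summ}
\sum_{i<j}\fm_{ij}=\tfrac12(NL-A^*A).
\end{equation}
Summing (\ref{eq:sA}) over all pairs, we find
\[
I=\tfrac12N(N-1)-\tfrac14(NL-A^*A)+\tfrac12\sum_{i<j}(\fm_{ij}-2)_+ ,
\]
which is (\ref{eq:A}).

For (\ref{eq:B}) we need the following bound. The coefficient of $N$ in it
cannot be improved, since the left side has the value $-N$ in the state
$\Psi_N$.

\begin{lm}\label{lm:order}
$\displaystyle\sum_{i\neq j}\Lambda_{\fm_{ij}}(2)\geq-N-2D$.
\end{lm}

\begin{proof}
For a bounded operator $Y$ on $\cB$ put $Q(Y)=\sum_{i\neq j}Y_i^*Y_j$. Then
$Q(Y^*)=Q(Y)$, and with $S=\sum_iY_i$,
\begin{equation}\label{eq:Q}
Q(Y)=S^*S-\sum_i(Y^*Y)_i\geq-\sum_i(Y^*Y)_i .
\end{equation}
We have $X(e^{i\theta})=e^{i\theta\fn}X(1)e^{-i\theta\fn}$. Its $k$-th Fourier
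coefficient $X_k$ therefore maps $\varphi_n$ to $x_{n+k,n}\varphi_{n+k}$, or
to zero if $n+k<0$. Here the real numbers $x_{l,n}$ are given by
\begin{equation}\label{eq:x}
X(1)\varphi_n=\frac{e^z(z-1)^n}{\sqrt{n!}}=\sum_{l\geq0}x_{l,n}\varphi_l,
\qquad \sum_{l\geq0}x_{l,n}^2=e .
\end{equation}
From $X(\xi)^*=X(-\xi)$ we get $X_k^*=(-1)^kX_{-k}$, and so
$Q(X_k)=Q(X_{-k})$. By Lemma~\ref{lm:average},
\[
\sum_{i\neq j}\Lambda_{\fm_{ij}}(2)=\sum_{k\in\Z}Q(X_k)
=Q(X_0)+2Q(X_1)+2\sum_{k\geq2}Q(X_{-k}).
\]
Only finitely many terms act non-trivially on a given polynomial. Note that we
have kept the raising operator for $|k|=1$ and the lowering operators for
$|k|\geq2$. By (\ref{eq:Q}) the right side is at least $-\sum_iw(\fn_i)$,
where
\[
w(n)=x_{n,n}^2+2x_{n+1,n}^2+2\sum_{0\leq l\leq n-2}x_{l,n}^2 .
\]
The expansions
\begin{align*}
e^z&=1+z+\cdots,\\
e^z(z-1)&=-1+\tfrac12z^2+\cdots,\\
e^z(z-1)^2&=1-z-\tfrac12z^2+\tfrac16z^3+\cdots,\\
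e^z(z-1)^3&=-1+2z-\tfrac12z^2-\tfrac23z^3-\tfrac1{24}z^4+\cdots
\end{align*}
give $w(0)=3$, $w(1)=1$, $w(2)=\frac{17}{12}$ and $w(3)=\frac{17}8$. For
$n\geq4$ we use $w(n)\leq2e<7$, which follows from (\ref{eq:x}). In all cases
$w(n)\leq1+2|n-1|$.
\end{proof}

Now sum (\ref{eq:sB}) over the pairs $i<j$. By (\ref{eq:summ}) and
Lemma~\ref{lm:order},
\[
I+\tfrac1{10}NL\geq\tfrac7{20}N(N-1)-\tfrac3{20}(N+2D).
\]
We substitute $I=\frac12NU+\frac14N(N-2)$ and $L=N+V$. The constants cancel,
and what remains is (\ref{eq:B}).

It remains to prove (\ref{eq:C}). Consider the probability measure
${\rm d}\nu=\frac4\pi e^{-4|\xi|^2}{\rm d}^2\xi$ and the operators
\[
T(\xi)=\sum_iX(\xi)_i-N(1-|\xi|^2).
\]
Termwise integration gives
$\int_0^\infty e^{-tx}\Lambda_m(bx)\,{\rm d}x=(t-b)^m/t^{m+1}$ for $t>0$. From
this formula, its derivative in $t$, and Lemma~\ref{lm:average}, we obtain
\[
\int X(\xi)\otimes X(\xi)^*\,{\rm d}\nu=2^{-\fm},\qquad
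\int(1-|\xi|^2)X(\xi)\,{\rm d}\nu=g(\fn),
\]
where
\[
g(n)=\frac{n+9}{12}\left(\frac34\right)^n .
\]
We also have $\int X(\xi)^*X(\xi)\,{\rm d}\nu=\frac43$ and
$\int(1-|\xi|^2)^2\,{\rm d}\nu=\frac58$. Consequently,
\begin{equation}\label{eq:T}
0\leq\int T(\xi)^*T(\xi)\,{\rm d}\nu
=\sum_{i\neq j}2^{-\fm_{ij}}+\tfrac43N-2N\sum_ig(\fn_i)+\tfrac58N^2 .
\end{equation}
By (\ref{eq:sC}),
\[
\sum_{i\neq j}2^{-\fm_{ij}}\leq\tfrac14N(N-1)+\tfrac32I
=\tfrac58N^2-N+\tfrac34NU .
\]
The differences $g(n)-g(n+1)=\frac{n+6}{48}(\frac34)^n$ decrease with $n$, and
the first two are $\frac8{64}$ and $\frac7{64}$. Since $g(1)=\frac58$, it
follows that
\[
g(n)\geq\tfrac58-\tfrac{15}{128}(n-1)+\tfrac1{128}|n-1| .
\]
Inserting these two estimates in (\ref{eq:T}) and dividing by $N$ gives
\[
0\leq\tfrac34U+\tfrac13+\tfrac{15}{64}V-\tfrac1{64}D,
\]
which is (\ref{eq:C}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
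By (\ref{eq:A}) we have $u_N(v)\geq-v/2$, so $\mu_N\leq\frac12$. Next,
(\ref{eq:B}) and (\ref{eq:C}) give
\[
5NU+NV\geq-3D\geq-144U-45V-64 .
\]
For $v\geq1$ this implies
\[
(5N+144)\,u_N(v)\geq-(N+45)v-64\geq-(N+109)v,
\]
and (\ref{eq:muN}) is proved.

On the space where $V=0$ we have $U\geq0$ by (\ref{eq:A}). The kernel of $U$
in this space is spanned by $\Psi_N$, as shown in the appendix. In particular
$(U+\mu V)\Psi_N=0$. Furthermore,
\[
U+\mu V\geq\left(\tfrac12-\mu\right)|V|\ \text{ where }V<0,\qquad
U+\mu V\geq(\mu-\mu_N)V\ \text{ where }V>0 .
\]
Hence $\Psi_N$ is a ground state for $\mu_N\leq\mu\leq\frac12$, and it is the
only one if both inequalities are strict. If $\mu<\mu_N$, then $U+\mu V$ has a
negative eigenvalue by the definition of $\mu_N$. If $\mu>\frac12$, the
constant function has the negative eigenvalue $N(\frac12-\mu)$.
\end{proof}

\section{The Mean-Field Limit}\label{sec:limit}

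We first deduce the result stated in Section~\ref{sec:lll}.

\begin{proof}[Proof of Theorem~\ref{thm:gp}]
For a unit vector $f$ write
\[
u=\cI(f)-\tfrac12,\qquad v=\cL(f)-1,\qquad d=\sum_n|n-1|\,|f_n|^2 .
\]
By (\ref{eq:PI}), the expectations of $U/N$, $V/N$ and $D/N$ in the state
$\otimes^Nf$ converge to $u$, $v$ and $d$ as $N\to\infty$.
Theorem~\ref{thm:ops} therefore gives
\begin{equation}\label{eq:three}
u+\tfrac12v\geq0,\qquad u+\tfrac15v\geq0,\qquad
u+\tfrac5{16}v\geq\tfrac1{48}d .
\end{equation}
The second inequality shows that $\mu_c\leq\frac15$.

For the lower bound we use an even trial function, of the type that appears in
the numerical work \cite{BR,KMP}. Take
\[
f(z)=\frac{8+9z^2-z^4}{\sqrt{250}} .
\]
Then $\|f\|^2=(64+162+24)/250=1$ and $\cL(f)=(324+96)/250=\frac{42}{25}$. Since
\[
250f^2=64+144z^2+65z^4-18z^6+z^8,
\]
formula (\ref{eq:coeff}) gives
\[
\cI(f)=\frac{64^2+\frac12\,144^2+\frac32\,65^2+\frac{45}4\,18^2+\frac{315}2}
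{250^2}=\frac{24604}{62500}.
\]
The quotient in (\ref{eq:muc}) equals $3323/21250$. This is larger than $5/32$,
because $32\cdot3323=106336>106250$. Thus (\ref{eq:bounds}) holds.

Every unit vector $f$ satisfies $u+\mu_cv\geq0$. For $v>0$ this is the
definition of $\mu_c$, and for $v\leq0$ it follows from the first inequality
in (\ref{eq:three}). The affine function
$\mu\mapsto u+\mu v=\cE_\mu(f)-\cE_\mu(\varphi_1)$ is thus non-negative at
$\mu_c$ and at $\frac12$, and it is at least $d/48$ at $\frac5{16}$. The
intervals $[\mu_c,\frac5{16}]$ and $[\frac5{16},\frac12]$ have length at most
$\frac3{16}$, so linear interpolation gives (\ref{eq:stab}).

For $\mu<\mu_c$ the definition of $\mu_c$ provides a function of lower energy
than $\varphi_1$. For $\mu>\frac12$ the function $\varphi_0$ has lower energy.
\end{proof}

Our last result says that $\mu_c$ is also the exact limiting threshold of the
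many-body problem.

\begin{thm}[{\bf Convergence of the Threshold}]\label{thm:limit}
$\displaystyle\lim_{N\to\infty}\mu_N=\mu_c$.
\end{thm}

We shall use the validity of Hartree theory for trapped bosons in the following
form \cite{LNR} (see also \cite{LSY} for the present model). If $h\geq0$ is a
one-body operator with compact resolvent and $W$ is a bounded self-adjoint
two-body operator that commutes with the exchange of the particles, then on
symmetric functions
\[
\lim_{N\to\infty}\frac1N\inf{\rm spec}\Big(\sum_ih_i+\frac1{N-1}
\sum_{i<j}W_{ij}\Big)=\inf_{\|f\|=1}\Big(\langle f|h|f\rangle
+\tfrac12\langle f\otimes f|W|f\otimes f\rangle\Big).
\]
For $h=\mu_c\fn$ and $W=2P$ the operator on the left differs from
$H_{N,\mu_c}$ by at most one in norm. The right side is $\frac12+\mu_c$ by
Theorem~\ref{thm:gp}. Hence there are numbers $\varepsilon_N\geq0$ tending to
zero such that
\begin{equation}\label{eq:hartree}
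U+\mu_cV\geq-\varepsilon_NN .
\end{equation}
This controls the states in which $V$ is of order $N$. For smaller $V$ we need
a lower bound of Bogoliubov type. Let $c_n$ be the annihilation operator of
the mode $\varphi_n$, let $N_n=c_n^*c_n$, and let $N_+=N-N_1$ be the number of
particles outside the vortex mode. Clearly $N_+\leq D$.

\begin{lm}\label{lm:local}
For every $\eta>0$,
\[
U+\tfrac5{32}V\geq-2\eta N_+-(2+\eta^{-1})\frac{N_+^2}N .
\]
\end{lm}

\begin{proof}
The functions $s^J/\sqrt{J!}$ form an orthonormal basis of the range of $P$.
In second quantization, therefore,
\[
2I=\sum_{J\geq0}B_J^*B_J,\qquad
B_J=2^{-J/2}\sum_{n=0}^J\binom Jn^{1/2}c_nc_{J-n}.
\]
Let $R_J$ consist of the terms of $B_J$ that do not contain $c_1$. With
$q=1-|\varphi_1\rangle\langle\varphi_1|$ we have
$\sum_JR_J^*R_J=\sum_{i\neq j}q_iq_jP_{ij}q_iq_j\leq N_+^2$. For $n\neq1$,
\[
B_{n+1}=\sqrt{t_n}\,c_1c_n+R_{n+1},\qquad t_n=\frac{2(n+1)}{2^n}\leq2 .
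\]
The inequality $\|x+y\|^2\geq(1-\eta)\|x\|^2-\eta^{-1}\|y\|^2$ now gives
\begin{equation}\label{eq:rest}
\sum_{J\neq2}B_J^*B_J\geq N_1\sum_{n\neq1}t_nN_n-2\eta NN_+-\eta^{-1}N_+^2 .
\end{equation}

The remaining operator is $B_2=c_1^2/\sqrt2+c_0c_2$, and
\[
B_2^*B_2\geq\tfrac12N_1(N_1-1)+K/\sqrt2,\qquad
K=c_1^{*2}c_0c_2+c_0^*c_2^*c_1^2 .
\]
To estimate $K$, put $S_1=c_0^*c_1+\sqrt2\,c_1^*c_2$ and
$S_2=\sqrt2\,c_1^*c_0+c_2^*c_1$. Then
\begin{align*}
0\leq S_1^*S_1&=N_1(N_0+1)+2N_2(N_1+1)+\sqrt2K,\\
0\leq S_2^*S_2&=2N_0(N_1+1)+N_1(N_2+1)+\sqrt2K .
\end{align*}
We add these with the weights $\lambda$ and $\frac12-\lambda$, where
$\lambda=\frac5{32}$, and obtain
\[
B_2^*B_2\geq\tfrac12N_1(N_1-2)
-N_1\left((1-\lambda)N_0+(\tfrac12+\lambda)N_2\right)-N_+ .
\]
Together with (\ref{eq:rest}) this gives
\begin{equation}\label{eq:bog}
2I\geq\tfrac12N_1(N_1-2)-N_++N_1\sum_{n\neq1}\tau_nN_n
-2\eta NN_+-\eta^{-1}N_+^2,
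\end{equation}
where $\tau_0=1+\lambda$, $\tau_2=1-\lambda$, and $\tau_n=t_n$ for $n\geq3$.

We claim that $\tau_n\geq1-\lambda(n-1)$ for all $n\neq1$. (This is the
condition behind the local threshold $5/32$ of \cite{GGT}.) For $n=0,2$ there
is equality. For $n=3,\ldots,7$ the numbers $32\tau_n$ are $32,20,12,7,4$, to
be compared with $22,17,12,7,2$. For $n\geq8$ the right side is negative.
Since also $\tau_n\leq2$, we get
\[
N_1\sum_{n\neq1}\tau_nN_n\geq N\sum_{n\neq1}\tau_nN_n-2N_+^2
\geq N(N_+-\lambda V)-2N_+^2 .
\]
Finally, $\frac12N_1(N_1-2)-N_+\geq\frac12N(N-2)-NN_+$. The lemma follows on
inserting the last two estimates in (\ref{eq:bog}) and dividing by $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Theorem~\ref{thm:main} shows that $U+\mu_NV\geq0$. Take the expectation in
$\otimes^Nf$ with $\cL(f)>1$, divide by $N$, and let $N\to\infty$. By
(\ref{eq:muc}) this gives $\liminf\mu_N\geq\mu_c$.

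For the opposite inequality consider integers $v_N\geq1$, defined along some
sequence $N\to\infty$, and abbreviate $v=v_N$ and $u=u_N(v_N)$. We must show
that $\limsup(-u/v)\leq\mu_c$. Passing to subsequences, we may assume that
$u\leq0$ and that $v/N$ either stays away from zero or tends to zero. In the
first case the claim follows from (\ref{eq:hartree}).

Suppose that $v/N\to0$. Let $\Phi$ be a unit vector with $U\Phi=u\Phi$ and
$V\Phi=v\Phi$, and let $\langle\,\cdot\,\rangle$ denote the expectation in
$\Phi$. On the space where $V=v$, inequality (\ref{eq:C}) gives
\begin{equation}\label{eq:dep}
N_+\leq48U+15v+\tfrac{64}3\leq48U+37v .
\end{equation}
In particular $\langle N_+\rangle\leq37v$. To bound $\langle N_+^2\rangle$ we
use the identity
\[
\langle N_+UN_+\rangle=u\langle N_+^2\rangle
-\tfrac12\big\langle[N_+,[N_+,U]]\big\rangle .
\]
In the double commutator with $P_{ij}$ one may replace $N_+$ by $q_i+q_j-1$,
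which has norm one. Hence $\|[N_+,[N_+,U]]\|\leq4N$, and so
$\langle N_+UN_+\rangle\leq2N$. Now apply (\ref{eq:dep}) to the vector
$N_+\Phi$. With $y=\langle N_+^2\rangle^{1/2}$, Jensen's inequality gives
\[
y^3\leq\langle N_+^3\rangle\leq37v\,y^2+96N,
\]
and therefore $y\leq37v+5N^{1/3}$. Lemma~\ref{lm:local} then yields
\[
-\frac uv\leq\frac5{32}+74\eta+(2+\eta^{-1})\frac{(37v+5N^{1/3})^2}{Nv}.
\]
The last term tends to zero, because $v\geq1$ and $v/N\to0$. Since $\eta$ is
arbitrary, $\limsup(-u/v)\leq\frac5{32}<\mu_c$.
\end{proof}

\appendix
\section{Uniqueness of the Vortex State}

For completeness we prove that $\Psi_N$ spans the kernel of $U$ on the space
where $V=0$. By (\ref{eq:A}), this kernel consists of the symmetric
homogeneous polynomials $\Psi$ of degree $N$ that satisfy
\begin{equation}\label{eq:kernel}
\sum_i\partial_i\Psi=0,\qquad(\partial_i-\partial_j)^3\Psi=0
\quad\text{for all }i,j .
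\end{equation}
The polynomial $\Psi_N$ is invariant under a common translation of all the
variables. Under $z_i\to z_i+t$, $z_j\to z_j-t$ only two of its factors
change. Thus it satisfies (\ref{eq:kernel}).

Let $p_k=\sum_ix_i^k$, with $p_0=N$, and let $\cJ$ be the ideal of
$\C[x_1,\ldots,x_N]$ generated by $p_1$ and the cubes $(x_i-x_j)^3$. Fix
$k\geq3$ and put $y_l=p_lp_{k-l}$ for $0\leq l\leq k$. For $0\leq l\leq k-3$,
\[
y_{l+3}-3y_{l+2}+3y_{l+1}-y_l
=\sum_{i,j}(x_i-x_j)^3x_i^lx_j^{k-3-l}\in\cJ .
\]
Modulo $\cJ$, then, $y_l$ is a polynomial of degree at most two in $l$. It
vanishes at $l=1$ and at $l=k-1$, and it equals $Np_k$ at $l=0$. Hence
\[
p_lp_{k-l}\equiv\frac{(1-l)(k-1-l)}{k-1}\,Np_k\pmod{\cJ}.
\]
The power sums generate the symmetric polynomials. It follows that every
symmetric homogeneous polynomial $F$ of degree $N$ is congruent to a multiple
of $p_N$.

If $\Psi$ satisfies (\ref{eq:kernel}) and the number $p_N(\partial)\Psi$ is
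zero, we conclude that $F(\partial)\Psi=0$ for all such $F$. Take for $F$ the
polynomial whose coefficients are the complex conjugates of those of $\Psi$.
Then $F(\partial)\Psi=\|\Psi\|^2$, so $\Psi=0$. The kernel is therefore one
dimensional. \hfill\qedsymbol

\end{document}
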